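\documentclass[11pt,letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\cc}{\operatorname{cc}}
\newcommand{\eq}{\operatorname{eq}}
\newcommand{\STAB}{\operatorname{STAB}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}

\title[Cavers' conjecture and clique coverings]{Cavers' conjecture and clique coverings of complements of sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cc(\overline G)$ be the clique covering number of the complement of a graph $G$. We prove that
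\[
 \cc(\overline F)\le\log_2n+O(\log_2\log_2n)
\]
for every $n$-vertex forest $F$, which settles a conjecture of Cavers (2005). The same bound holds for the bipartite graphs in any proper minor-closed class. We then solve the problem asymptotically for every proper minor-closed class: the maximum of $\cc(\overline G)$ is $(\sigma+o(1))\log_2n$, where $\sigma$ is given by an entropy formula. For planar graphs, and for graphs on any fixed surface, $\sigma=2$. Finally, in every class with subexponential expansion, $\cc(\overline G)\le(\chi(G)/2+o(1))\log_2n$, and the product dimension of $G$ is at most $(1+o(1))\log_2n$. Both constants are optimal, and the last bound is new even for trees.
\end{abstract}

\maketitle

\section{Introduction}

We consider only finite simple graphs, and $\log$ means $\log_2$. The \emph{clique covering number} $\cc(G)$ of a graph $G$ is the smallest number of cliques needed to cover its edges. The complement of $G$ is $\overline G$, its chromatic and fractional chromatic numbers are $\chi(G)$ and $\chi_f(G)$, and $mG$ is the disjoint union of $m$ copies of $G$. We put $[r]=\{1,\ldots,r\}$.

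By a theorem of Erd\H{o}s, Goodman, and P\'osa~\cite{EGP}, $\cc(\overline G)\le r$ exactly when the vertices of $G$ can be given sets $A_v\subseteq[r]$ so that, for distinct $u$ and $v$,
\begin{equation}\label{eq:rep}
 uv\in E(G)\quad\Longleftrightarrow\quad A_u\cap A_v=\varnothing.
\end{equation}

For sparse $n$-vertex graphs, $O(\log n)$ elements suffice. Alon~\cite{Alon} proved $\cc(\overline G)=O(d^2\log n)$ for graphs of maximum degree $d$; see also Eaton and R\"odl~\cite{ER}. The leading constant has been much harder to find. Gregory and Pullman~\cite{GP} showed that
\begin{equation}\label{eq:matching}
 \cc(\overline{mK_2})=\log m+\tfrac12\log\log m+O(1).
\end{equation}
The theorem of Gargano, K\"orner, and Vaccaro~\cite{GKV93} on qualitatively independent partitions gives $\cc(\overline{mK_q})\sim\frac q2\log m$ for fixed $q\ge2$. In 1985, de Caen, Gregory, and Pullman~\cite{dCGP} conjectured that the constant is $1$ for paths and cycles. Kohayakawa~\cite{Koh} obtained $1.459$, and Ning~\cite{Ning} recently proved the conjecture with error term $\Theta(\log\log n)$. For forests, Cavers~\cite[Theorem~3.5.2]{Cavers} obtained the constant $10.3$ and proposed the following, which is also recorded in~\cite{Ning}.

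\begin{conjecture}[Cavers~\cite{Cavers}]\label{conj:cavers}
Every $n$-vertex forest $F$ satisfies $\cc(\overline F)\le(1+o(1))\log n$.
\end{conjecture}

The results on paths come from Kneser graphs, whose vertices are sets of equal size. Such sets cannot prove Conjecture~\ref{conj:cavers}. Indeed, if a star with $m$ edges, each subdivided once, is represented by $k$-subsets of $[r]$, then $\binom{r-k}{k}\ge m$, and so $r\ge1.44\log m$. We prove the conjecture in a stronger form. A minor-closed class is \emph{proper} if it omits some graph.

\begin{theorem}\label{thm:bipartite}
Let $\cG$ be a proper minor-closed class. Every bipartite $n$-vertex graph $G\in\cG$ satisfies
\[
 \cc(\overline G)\le\log n+O(\log\log n).
\]
In particular, the maximum of $\cc(\overline F)$ over $n$-vertex forests is $\log n+\Theta(\log\log n)$.
\end{theorem}

Our next theorem removes the assumption that $G$ is bipartite. For a fixed graph $H$, let
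\[
 \sigma(H)=\lim_{m\to\infty}\frac{\cc(\overline{mH})}{\log m}.
\]
Proposition~\ref{prop:sigma} shows that the limit exists, gives a formula for it, and places it between $(\chi_f(H)-1)/2$ and $\chi_f(H)/2$. For an infinite minor-closed class $\cG$, let $\cH(\cG)$ consist of the connected graphs $H$ such that $mH\in\cG$ for every $m$, and put
\[
 \sigma(\cG)=\sup\{\sigma(H):H\in\cH(\cG)\}.
\]
Disjoint copies of small graphs turn out to be asymptotically extremal.

\begin{theorem}\label{thm:minor}
For every infinite proper minor-closed class $\cG$,
\[
 \max\{\cc(\overline G):G\in\cG,\ |V(G)|\le n\}=(\sigma(\cG)+o(1))\log n.
\]
\end{theorem}

\begin{corollary}\label{cor:values}
The constant $\sigma(\cG)$ equals $3/2$ for outerplanar graphs and $(k+1)/2$ for graphs of treewidth at most $k$, where $k\ge1$. It equals $2$ for planar graphs and for graphs embeddable in any fixed surface. For $K_t$-minor-free graphs with $t\ge3$, it lies between $(t-1)/2$ and $t-1$.
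\end{corollary}

The method also determines a closely related parameter. The \emph{product dimension} (or Prague dimension) $\dim(G)$ is the least $r$ such that $G$ is an induced subgraph of a direct product of $r$ complete graphs. Lov\'asz, Ne\v{s}et\v{r}il, and Pultr~\cite{LNP} proved $\dim(mK_2)\sim\log m$, and Alon and Alweiss~\cite{AA} extended this to $mK_q$ for fixed $q$. For forests, the bound $3\log n$ of Poljak and Pultr~\cite{PP} was lowered to $1.441\log n+3$ by Chandran, Mathew, Rajendraprasad, and Sharma~\cite{CMRS}, who also proved the bound $(k+2)(\log n+1)$ for treewidth $k$. We know of no later improvement.

We obtain the optimal constant for all classes with \emph{subexponential expansion}, defined in Section~\ref{sec:expansion}. These include the proper minor-closed classes and, by a theorem of Dvo\v{r}\'ak and Norin~\cite{DN}, all subgraph-closed classes with balanced separators of order $O(n^{1-\varepsilon})$.

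\begin{theorem}\label{thm:expansion}
Let $\cG$ be a class with subexponential expansion. Every $n$-vertex graph $G\in\cG$ satisfies
\[
 \cc(\overline G)\le\Bigl(\frac{\chi(G)}2+o(1)\Bigr)\log n
 \quad\text{and}\quad
 \dim(G)\le(1+o(1))\log n,
\]
where the $o(1)$ terms depend only on $\cG$ and $n$.
\end{theorem}

Disjoint unions of cliques show that both constants are best possible. Proposition~\ref{prop:sharp} shows that the first bound fails under exponential expansion with any base greater than $1$.

There is also related work on adjacency labelling. Labels of $(1+o(1))\log n$ bits are known for bounded treewidth~\cite{GL}, planar graphs~\cite{DEGJMM}, and proper minor-closed classes~\cite{DGJMMW}; see also~\cite{Rotbart}. Those schemes allow an arbitrary adjacency test, whereas~\eqref{eq:rep} allows only disjointness, and Corollary~\ref{cor:values} shows that the answers differ. We borrow two ideas from that literature: vertices of larger weight receive shorter words, and each vertex names its few out-neighbors by short local identifiers.

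Section~\ref{sec:prelim} collects the tools we need. Section~\ref{sec:cavers} contains the main construction and the proof of Cavers' conjecture. Minor-closed classes are treated in Section~\ref{sec:minor}, and subexponential expansion in Section~\ref{sec:expansion}. Section~\ref{sec:remarks} lists some open questions.

\section{Preliminaries}\label{sec:prelim}

A \emph{nonedge} of $G$ is a pair of distinct nonadjacent vertices. Thus $\cc(\overline G)$ is the least number of stable sets of $G$ covering all nonedges. A \emph{layer} is a family of pairwise disjoint stable sets, and it covers a pair if one of its members does. Let $\eq(\overline G)$ be the least number of layers covering all nonedges. Then
\begin{equation}\label{eq:dim}
 \eq(\overline G)\le\cc(\overline G)
 \quad\text{and}\quad
 \eq(\overline G)\le\dim(G)\le\eq(\overline G)+1.
\end{equation}
For the last inequality, extend each layer by singletons to a proper coloring and add one injective coloring. If $U\subseteq V(G)$ and $f$ is a homomorphism from $G[U]$ to another graph, then the preimage under $f$ of a stable set or a layer is a stable set or a layer of $G$.

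An \emph{elimination forest} of $G$ is a rooted forest on $V(G)$ in which one end of every edge of $G$ is an ancestor of the other. Its \emph{height} is the largest number of vertices on a path from a root, and the least possible height is the \emph{treedepth} of $G$. Every vertex counts as its own ancestor and descendant. Each connected subgraph of $G$ contains a vertex that is an ancestor of all its vertices. Repeatedly deleting balanced separators shows that an $n$-vertex graph of treewidth at most $w$ has treedepth at most $(w+1)(\lfloor\log n\rfloor+1)$.

Graphs in a proper minor-closed class are $d$-degenerate for some constant $d$. Hence they are $(d+1)$-colorable and have orientations with all out-degrees at most $d$. We also use the following form of a theorem of DeVos et al.~\cite{DeVos}.

\begin{theorem}[Demaine--Hajiaghayi--Kawarabayashi~\cite{DHK}]\label{thm:dhk}
For every proper minor-closed class $\cG$ there is an integer $C$ such that, for every $k\ge2$, the vertices of every $G\in\cG$ can be partitioned into $k$ possibly empty sets, the deletion of any one of which leaves treewidth at most $Ck$.
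\end{theorem}

\begin{theorem}[Ne\v{s}et\v{r}il--Ossona de Mendez~\cite{NO}]\label{thm:cores}
For every $D$ there is $g$ such that every graph of treedepth at most $D$ has a homomorphism to a subgraph of itself with at most $g$ vertices.
\end{theorem}

\begin{lemma}[Beck--Fiala~\cite{BF}]\label{lem:bf}
Let $y_1,\ldots,y_p$ be nonnegative vectors, each with coordinate sum at most $a$, where $a>0$. There is $I\subseteq[p]$ such that every coordinate of $\sum_{i\in I}y_i-\frac12\sum_{i\in[p]}y_i$ has absolute value at most $a$.
\end{lemma}

\begin{proof}
Start with $\xi_i=1/2$ for all $i$. Call $i$ free if $0<\xi_i<1$, and call a coordinate large if its entries in the free vectors sum to more than $a$. While free indices exist, they outnumber the large coordinates. So we can move the free $\xi_i$, keeping the large coordinates of $\sum_i\xi_iy_i$ fixed, until one more $\xi_i$ reaches $0$ or $1$. Once a coordinate is no longer large, it changes by at most $a$ in total. At the end, take $I=\{i:\xi_i=1\}$.
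\end{proof}

Let $D$ be a directed graph on a finite alphabet $\Omega$. A set of words in $\Omega^\ell$ is \emph{$D$-separated} if, for every ordered pair $x,y$ of distinct members, some $(x_i,y_i)$ is an arc of $D$. For a probability distribution $P$ on $\Omega$, let $N(D,P,\varepsilon,\ell)$ be the largest size of a $D$-separated set of words whose letter frequencies are within $\varepsilon$ of $P$. Put
\[
 \Sigma(D,P)=\lim_{\varepsilon\to0}\limsup_{\ell\to\infty}\frac1\ell\log N(D,P,\varepsilon,\ell).
\]

\begin{theorem}[Gargano--K\"orner--Vaccaro~\cite{GKV94}]\label{thm:gkv}
Let $\mathcal D$ be a finite family of directed graphs on $\Omega$, and let $N_\ell$ be the largest size of a subset of $\Omega^\ell$ that is $D$-separated for all $D\in\mathcal D$. Then
\[
 \limsup_{\ell\to\infty}\frac1\ell\log N_\ell=\max_P\min_{D\in\mathcal D}\Sigma(D,P).
\]
\end{theorem}

\begin{theorem}[Alon--Alweiss~\cite{AA}]\label{thm:aa}
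For fixed $q\ge2$, we have $\eq(\overline{mK_q})=(1+o(1))\log m$.
\end{theorem}

Throughout, $h$ is the binary entropy function, and $\omega(U)=\sum_{v\in U}\omega(v)$ for any weight function $\omega$.

\section{Cavers' conjecture}\label{sec:cavers}

Let $G$ have $n\ge4$ vertices, and put $L=\lceil\log n\rceil$. For integers $d\ge1$, $0\le t\le L$, and $w\ge0$, we say that $G$ is \emph{$(d,t,w)$-split} if
\begin{itemize}
\item $G$ has an orientation with all out-degrees at most $d$, and
\item there are sets $X_1,\ldots,X_L\subseteq V(G)$ such that each vertex lies in at most $t$ of them and each $G-X_j$ has treewidth at most $w$.
\end{itemize}
We fix the orientation and the sets, write $v\to u$ for an arc, and let $N^+(v)$ be the set of out-neighbors of $v$. Put
\[
 c=\lceil\log(4d)\rceil,\qquad
 \beta(s)=\sum_{0\le i\le s}\binom Li,\qquad
 \Gamma(s)=\log\bigl(L(w+1)\beta(s)\bigr).
\]
Recall that $\beta(s)\le(L+1)^s$, and that $\beta(\alpha L)\le2^{h(\alpha)L}$ for $\alpha\le1/2$. This section is devoted to the following theorem, which implies Theorem~\ref{thm:bipartite}.

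\begin{theorem}\label{thm:split}
If $G$ is bipartite and $(d,t,w)$-split, then
\[
 \cc(\overline G)\le L+O\bigl(d^3\,\Gamma(2t+2c)\bigr),
\]
with an absolute implied constant.
\end{theorem}

A \emph{partial word} is a map $x\colon S\to\{0,1\}$ with $S\subseteq[L]$. We call $S$ its \emph{support}. The first lemma gives the vertices nearly distinct partial words, in such a way that adjacent vertices never disagree. It does not require $G$ to be bipartite.

\begin{lemma}\label{lem:words}
Let $G$ be $(d,t,w)$-split. There are integers $\lambda_v\in\{0,\ldots,L\}$ and partial words $x_v$ with supports
\begin{equation}\label{eq:support}
 S_v=\{j\in[L]:j>\lambda_v,\ v\notin X_j\}
\end{equation}
such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item if $uv\in E(G)$, then $x_u$ and $x_v$ agree on $S_u\cap S_v$;
\item if $v\to u$, then $|S_u\setminus S_v|\le t+c$;
\item no partial word is given to more than $\Lambda=18\cdot2^tL^3(w+1)$ vertices.
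\end{enumerate}
\end{lemma}

\begin{proof}
Put $V=V(G)$, $D=(w+1)(L+1)$, and $K=4LD$. For each $j$, choose an elimination forest of $G-X_j$ of height at most $D$. For $u\notin X_j$, let $T_j(u)$ be the set of descendants of $u$ in this forest.

We first find one weight function that suits all $L$ forests and the orientation. Define a linear operator on functions $\omega\colon V\to\mathbb R$ by
\[
 (A\omega)(u)=\frac1K\sum_{j:\,u\notin X_j}\omega(T_j(u))+\frac1{4d}\sum_{v:\,v\to u}\omega(v).
\]
Each vertex has at most $D$ ancestors in each forest and at most $d$ out-neighbors. Hence, for nonnegative $\omega$,
\[
 (A\omega)(V)\le\Bigl(\frac{LD}K+\frac14\Bigr)\omega(V)=\frac12\omega(V).
\]
The series $\omega=\sum_{i\ge0}A^i\mathbf 1$ therefore converges, with $\omega=\mathbf 1+A\omega$ and $\omega(V)\le2n\le2^{L+1}$. In particular,
\begin{equation}\label{eq:weights}
 \omega(u)\ge1,\qquad
 \omega(T_j(u))\le K\omega(u),\qquad
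 \omega(v)\le4d\,\omega(u)\ \text{ if }v\to u.
\end{equation}

Let $\lambda_v=\min\{L,\lfloor\log\omega(v)\rfloor\}$, and define $S_v$ by~\eqref{eq:support}. If $v\to u$, then $\lambda_v\le\lambda_u+c$ by~\eqref{eq:weights}. Every $j\in S_u\setminus S_v$ satisfies $v\in X_j$ or $\lambda_u<j\le\lambda_v$. This proves (ii).

Let $V_j=\{v:j\in S_v\}$. Every $v\in V_j$ has $\omega(v)<2^j$. The vertex set $C$ of a component of $G[V_j]$ is connected in $G-X_j$, so $C\subseteq T_j(u)$ for some $u\in C$. Thus
\begin{equation}\label{eq:component}
 \omega(C)\le K\omega(u)<K2^j.
\end{equation}
We shall choose one bit for each component of $G[V_j]$ and use it as $x_v(j)$ for all vertices $v$ of that component. Any such choice satisfies (i).

Choose the bits in the order $j=L,L-1,\ldots,1$. For $0\le j\le L$, a \emph{$j$-class} is a maximal set of vertices that have the same support and the same bits in all positions greater than $j$. We maintain the following bound for every $j$-class $Q$ with support $S$:
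\begin{equation}\label{eq:class}
 \omega(Q)\le\bigl(2+2K(L-j)\bigr)2^{L-k},
 \qquad\text{where }k=|S\setminus[j]|.
\end{equation}
This holds for $j=L$, since $\omega(V)\le2^{L+1}$.

Suppose that~\eqref{eq:class} holds for some $j\ge1$. A $j$-class whose support omits $j$ is also a $(j-1)$-class with the same value of $k$, so it needs no attention. The other $j$-classes partition $V_j$. For each component $C$ of $G[V_j]$, form the vector $(\omega(C\cap Q))_Q$ indexed by these classes. By~\eqref{eq:component} and Lemma~\ref{lem:bf}, we can choose the bits in position $j$ so that each such $Q$ splits into two parts of weight at most $\omega(Q)/2+K2^j$. As $k\le L-j$, we have
\[
 \frac{\omega(Q)}2+K2^j\le\bigl(2+2K(L-j+1)\bigr)2^{L-k-1}.
\]
This is~\eqref{eq:class} for $j-1$.

Finally, the vertices with a given partial word of support $S$ form a $0$-class, of weight at most $(2+2KL)2^{L-|S|}$. Each of them has $|S|\ge L-\lambda_v-t$, and hence weight at least $2^{\lambda_v}\ge2^{L-|S|-t}$. So there are at most $(2+2KL)2^t\le\Lambda$ of them.
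\end{proof}

The next lemma is a version of Alon's random construction~\cite{Alon}, applied to colors in place of vertices. Ning~\cite{Ning} also completes an approximate representation with a few random stable sets, using the local lemma.

\begin{lemma}\label{lem:repair}
Let $G$ be oriented with all out-degrees at most $d$, where $d\ge1$, and let $\kappa\colon V(G)\to[N]$ be a proper coloring. There are $O(d^3\log(N+1))$ stable sets that cover every pair $u,v$ with
\begin{equation}\label{eq:clear}
 \kappa(u)\notin\kappa(N^+(v))\quad\text{and}\quad\kappa(v)\notin\kappa(N^+(u)).
\end{equation}
\end{lemma}

\begin{proof}
Form $R\subseteq[N]$ by including each color independently with probability $1/(d+1)$, and put
\[
 I_R=\{v:\kappa(v)\in R,\ \kappa(N^+(v))\cap R=\varnothing\}.
\]
No arc has both ends in $I_R$. If~\eqref{eq:clear} holds, then $\{\kappa(u),\kappa(v)\}$ is disjoint from $\kappa(N^+(u)\cup N^+(v))$, because $\kappa$ is proper. Hence
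\[
 \Pr(u,v\in I_R)\ge\frac1{(d+1)^2}\Bigl(\frac d{d+1}\Bigr)^{2d}>\frac1{e^2(d+1)^2}.
\]
Whether $v\in I_R$ depends only on $R$ and the pair $(\kappa(v),\kappa(N^+(v)))$, which takes at most $(N+1)^{d+1}$ values. So there are at most $(N+1)^{2d+2}$ different events to consider. By the union bound, $\lceil2e^2(d+1)^3\ln(N+1)\rceil$ independent choices of $R$ succeed with positive probability.
\end{proof}

\begin{corollary}\label{cor:reduce}
Let $G$ be $(d,t,w)$-split, take the words of Lemma~\ref{lem:words}, and let $s\ge t$. There are $O(d^3\Gamma(s))$ stable sets with the following property. Every nonedge that they leave uncovered can be written as $uv$, where $v$ has an out-neighbor $z$ such that $x_u$ and $x_z$ have the same support, have equally many ones, and differ in more than $s$ positions.
\end{corollary}

\begin{proof}
Form an auxiliary graph on $V(G)$ by joining two vertices if their words have the same support and differ in at most $s$ positions. By Lemma~\ref{lem:words}(iii), its degrees are less than $\Lambda\beta(s)$, so it has a proper coloring $\kappa_0$ with $\Lambda\beta(s)$ colors. Define
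\[
 \kappa(v)=\bigl(S_v,\ |x_v^{-1}(1)|,\ \kappa_0(v)\bigr).
\]
Adjacent vertices of $G$ with the same support have the same word, so $\kappa$ is a proper coloring of $G$. By~\eqref{eq:support}, at most $(L+1)\beta(t)$ supports occur. Thus $\kappa$ uses $N\le(L+1)^2\beta(t)\Lambda\beta(s)$ colors. Since $2^t\le\beta(t)\le\beta(s)$, we have $\log(N+1)=O(\Gamma(s))$.

Apply Lemma~\ref{lem:repair}. An uncovered nonedge violates~\eqref{eq:clear}, so it can be written as $uv$ with $\kappa(u)=\kappa(z)$ for some $z\in N^+(v)$. Here $z\ne u$, because $u$ is not adjacent to $v$. The assertion now follows from the definition of $\kappa$.
\end{proof}

Recording the number of ones is the idea behind Berger's codes~\cite{Berger}. It lets us spend only one stable set on each position.

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Let $\varphi\colon V(G)\to\{0,1\}$ be a proper coloring. Take its two color classes, the stable sets of Corollary~\ref{cor:reduce} with $s=2t+2c$, and the $L$ sets
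\[
 J_j=\{v:j\in S_v,\ x_v(j)=\varphi(v)\}\qquad(j\in[L]).
\]
Each $J_j$ is stable by Lemma~\ref{lem:words}(i).

Consider a nonedge that is covered neither by a color class nor by the sets of the corollary. Write it as $uv$, and take $z$ as in the corollary. Then $\varphi(u)\ne\varphi(v)$. The words $x_u$ and $x_z$ have equally many ones and differ in more than $2t+2c$ positions. Hence more than $t+c$ positions $j\in S_z$ satisfy
\[
 x_u(j)=\varphi(u)\quad\text{and}\quad x_z(j)=\varphi(v).
\]
By Lemma~\ref{lem:words}(ii), one of these positions lies in $S_v$. There $x_v(j)=x_z(j)=\varphi(v)$ by (i). Therefore $u,v\in J_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bipartite}]
By Theorem~\ref{thm:dhk} with $k=L$, the graph $G$ is $(d,1,CL)$-split for constants $d$ and $C$ depending only on $\cG$. Then $\Gamma(2+2c)=O(\log L)$, and Theorem~\ref{thm:split} gives the upper bound. A forest is $(1,0,1)$-split with all $X_j$ empty, so this case does not need Theorem~\ref{thm:dhk}. The lower bound for forests follows from~\eqref{eq:matching}.
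\end{proof}

\section{Consequences for minor-closed classes}\label{sec:minor}

\subsection{Disjoint copies of a fixed graph}

Let $\STAB(H)$ be the convex hull of the incidence vectors of the stable sets of $H$. For $x,y\ge0$, put $\Phi(x,y)=(x+y)\,h\bigl(\frac x{x+y}\bigr)$, with $\Phi(0,0)=0$. The following proposition is a direct application of the work of Gargano, K\"orner, and Vaccaro, and we include its derivation.

\begin{proposition}\label{prop:sigma}
The limit $\sigma(H)$ exists for every graph $H$ and equals the maximum of $\sigma$ over the components of $H$. It is $0$ if $H$ has no edge. Otherwise,
\begin{equation}\label{eq:formula}
 \frac1{\sigma(H)}=\max_{p\in\STAB(H)}\ \min_{uv\in E(H)}\Phi(p_u,p_v).
\end{equation}
Moreover, $(\chi_f(H)-1)/2\le\sigma(H)\le\chi_f(H)/2$, and $\sigma(K_q)=q/2$ for $q\ge2$.
\end{proposition}

\begin{proof}
Put $a(m)=\cc(\overline{mH})$ and $k=|V(H)|$. The graph $mm'H$ has natural homomorphisms to $mH$ and $m'H$, and at least one of them maps any given nonedge to a nonedge. Hence $a(mm')\le a(m)+a(m')$. As $a$ is nondecreasing, the limit exists by Fekete's lemma.

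If $u$ and $v$ are equal or nonadjacent in $H$, then all copies of $u$ and $v$ together form a stable set of $mH$. Call these at most $k^2$ sets \emph{trivial}. Take a covering of $\overline{mH'}$ for each component $H'$ of $H$, merge the $i$th sets of these coverings for each $i$, and add the trivial sets. This proves the assertion on components. The edgeless case is clear.

Let $R>0$ be the right-hand side of~\eqref{eq:formula}. Take a representation~\eqref{eq:rep} of $mH$ on $[r]$, where $r=a(m)$. At least $m/(r+1)^k$ copies of $H$ share the same vector of set sizes, say $(rp_v)_{v\in V(H)}$. Each element of $[r]$ defines a stable set in each copy, so $p\in\STAB(H)$. Bollob\'as's theorem~\cite{Bol} says that pairs $(A_i,B_i)$ with $|A_i|=x$, $|B_i|=y$, and $A_i\cap B_j=\varnothing$ exactly when $i=j$, number at most $\binom{x+y}x$. For each $uv\in E(H)$, this gives
\[
 \frac m{(r+1)^k}\le\binom{rp_u+rp_v}{rp_u}\le2^{r\Phi(p_u,p_v)}.
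\]
Since $r=O(\log m)$, it follows that $\sigma(H)\ge1/R$.

Conversely, let $\Omega$ be the set of stable sets of $H$, and let $P$ be a distribution on $\Omega$ whose mean $p$ attains $R$. For $uv\in E(H)$, let $D_{uv}$ have the arcs $(I,J)$ with $u\in I$ and $v\in J$. Take a word of length $\ell$ with letter frequencies close to $P$, and permute those of its letters that contain $u$ or $v$ among their positions. Keep one word for each possible set of positions of the letters containing $u$. This gives a $D_{uv}$-separated set of $2^{(\Phi(p_u,p_v)-o(1))\ell}$ words, so $\Sigma(D_{uv},P)\ge R$.

By Theorem~\ref{thm:gkv}, for infinitely many $\ell$ there are $m\ge2^{(R-o(1))\ell}$ words of length $\ell$ that are separated for every $D_{uv}$. Assign these words to the copies of $H$. Each position defines a stable set of $mH$. These $\ell$ sets and the trivial sets cover all nonedges. Hence $\sigma(H)\le1/R$.

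The constant vector $1/\chi_f(H)$ lies in $\STAB(H)$, and $\Phi(x,x)=2x$. So $\sigma(H)\le\chi_f(H)/2$. Since $\Phi(x,y)\le x+y$, for an optimal $p$ the vertices with $p_v<1/(2\sigma(H))$ form a stable set. The other vertices induce a graph with fractional chromatic number at most $2\sigma(H)$. Thus $\chi_f(H)\le2\sigma(H)+1$. Finally, the two smallest coordinates of any $p\in\STAB(K_q)$ sum to at most $2/q$, so $\sigma(K_q)\ge q/2$.
\end{proof}

\subsection{A transfer principle}

We now transfer coverings from disjoint copies of $H$ to a graph that is almost homomorphic to $H$. Let $\pi(G)$ denote either $\cc(\overline G)$ or $\eq(\overline G)$.

\begin{proposition}\label{prop:transfer}
Let $G$ be $(d,t,w)$-split, let $H$ be a graph, let $b$ and $m$ be positive integers, and let $0\le\delta\le1$. Suppose that $Y_1,\ldots,Y_m\subseteq V(G)$, that each vertex lies in at most $\delta m$ of these sets, and that each $G-Y_i$ has a homomorphism $\varphi_i$ to $H$. Then
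\[
 \pi(G)\le\Bigl\lceil\frac Lb\Bigr\rceil\pi(2^bH)+O\bigl(d^3\Gamma(s)\bigr),
 \qquad s=2\delta L+b(2t+c+2m+3),
\]
with an absolute implied constant.
\end{proposition}

\begin{proof}
Take the words of Lemma~\ref{lem:words}. Partition $[L]$ into $M=\lceil L/b\rceil$ intervals $B_1,\ldots,B_M$ of length at most $b$. Read the indices of $Y_i$ and $\varphi_i$ modulo $m$. For $i\in[M]$, put
\[
 U_i=\{v:B_i\subseteq S_v,\ v\notin Y_i\}.
\]
By Lemma~\ref{lem:words}(i), the map $v\mapsto(x_v|_{B_i},\varphi_i(v))$ is a homomorphism from $G[U_i]$ to $2^bH$, where the first coordinate names the copy of $H$. Take the preimage of an optimal covering of the nonedges of $2^bH$. It covers every pair $u,v\in U_i$ with $x_u|_{B_i}\ne x_v|_{B_i}$. Do this for all $i$, and add the stable sets of Corollary~\ref{cor:reduce}.

Let $uv$ be a nonedge not covered by the latter sets, and take $z$ as in the corollary. Call $B_i$ \emph{bad} if it meets $S_u$ and $\{u,v\}\not\subseteq U_i$. A bad interval is of one of three kinds.
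\begin{itemize}
\item It meets $S_u$ but is not contained in $S_u$. By~\eqref{eq:support}, there are at most $t+1$ such intervals.
\item It meets $S_u\setminus S_v=S_z\setminus S_v$. By Lemma~\ref{lem:words}(ii), there are at most $t+c$ such intervals.
\item Its index $i$ satisfies $u\in Y_i$ or $v\in Y_i$. There are at most $2\delta m\lceil M/m\rceil\le2\delta(M+m)$ such intervals.
\end{itemize}
As $bM\le L+b$, the bad intervals contain at most $s$ positions. Hence $x_u$ and $x_z$ differ somewhere in an interval $B_i$ that is not bad. Then $u,v\in U_i$ and $B_i\subseteq S_z\cap S_v$. So $x_v|_{B_i}=x_z|_{B_i}\ne x_u|_{B_i}$, and $uv$ is covered.
\end{proof}

\subsection{The main estimate}

The next lemma supplies the sets $Y_i$. Its proof is the layering argument for treedepth-fragility (see Dvo\v{r}\'ak and Sereni~\cite{DS}). We give it because we need the number of sets to be bounded.

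\begin{lemma}\label{lem:small}
For every proper minor-closed class $\cG$ and every $\delta>0$, there are $m$ and $g$ with the following property. Every $G\in\cG$ has sets $Y_1,\ldots,Y_m$, with each vertex in at most $\delta m$ of them, such that each $G-Y_i$ has a homomorphism to a subgraph of $G$ with at most $g$ vertices.
\end{lemma}

\begin{proof}
Fix $k\ge2$. We claim that every graph $F$ of treewidth at most $w$ has a list of $k^w$ vertex sets, with each vertex in at most $wk^{w-1}$ of them, such that deleting any one leaves treedepth at most $k^w$. For $w=0$, take the empty set.

Let $w\ge1$. By adding edges, we may assume that $F$ is connected and chordal. Let $W_i$ be the set of vertices at distance $i$ from a fixed vertex. For $i\ge1$, contracting $W_0\cup\cdots\cup W_{i-1}$ produces a vertex adjacent to all of $W_i$. Hence every $F[W_i]$ has treewidth at most $w-1$. Also, the neighbors in $W_i$ of a connected set $C\subseteq\bigcup_{j>i}W_j$ form a clique. Otherwise, shortest paths between two nonadjacent such neighbors, one through $C$ and one through $\bigcup_{j<i}W_j$, would form an induced cycle of length at least four.

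Apply induction to each $F[W_i]$. For $a\in[k]$ and $y\in[k^{w-1}]$, take the union of all $W_i$ with $i\equiv a\pmod k$ and the $y$th set of every $F[W_i]$. Each vertex lies in at most $wk^{w-1}$ of these $k^w$ unions. After one union is deleted, each component lies within $k-1$ consecutive sets $W_i$.

What remains of $p$ consecutive sets $W_i,\ldots,W_{i+p-1}$ has treedepth at most $pk^{w-1}$, by induction on $p$. Indeed, the neighbors in $W_i$ of a component of the last $p-1$ sets form a clique. They therefore lie on one path from a root in the elimination forest for what remains of $W_i$. Attach the elimination tree of the component below the deepest of them, or as a separate tree if there is none. This proves the claim.

Now apply Theorem~\ref{thm:dhk} with $k_0\ge\max\{2,2/\delta\}$ parts $X_1,\ldots,X_{k_0}$, and put $w=Ck_0$. Apply the claim to each $G-X_i$ with $k\ge\max\{2,2w/\delta\}$, and add $X_i$ to each resulting set. We obtain $m=k_0k^w$ sets, and each vertex lies in a fraction at most $1/k_0+w/k\le\delta$ of them. Theorem~\ref{thm:cores} completes the proof.
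\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
Put $\sigma=\sigma(\cG)$, and let all graphs in $\cG$ be $d$-degenerate, with $d\ge1$. Then $\sigma\le(d+1)/2$. The graphs $mH$ with $H\in\cH(\cG)$ give the lower bound.

For the upper bound, fix $0<\delta<1/6$, and take $m$ and $g$ from Lemma~\ref{lem:small}. Let $H^*$ be the disjoint union of the members of $\cH(\cG)$ with at most $g$ vertices, one from each isomorphism class. By Proposition~\ref{prop:sigma}, $\sigma(H^*)\le\sigma$. Choose $b$ such that
\[
 \cc(\overline{2^bH^*})\le(\sigma+\delta)b.
\]

Let $G\in\cG$. For each connected graph $H\notin\cH(\cG)$ with at most $g$ vertices, choose a maximal family of disjoint subgraphs of $G$ isomorphic to $H$. Its size is bounded in terms of $H$ and $\cG$. Let $Z$ be the set of all vertices in these families, and put $G'=G-Z$. Then $|Z|=O(1)$. The nonedges at any one vertex can be covered by $d+1$ stable sets, so
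\[
 \cc(\overline G)\le\cc(\overline{G'})+O(1).
\]

Every connected subgraph of $G'$ with at most $g$ vertices belongs to $\cH(\cG)$. Hence Lemma~\ref{lem:small} gives sets $Y_1,\ldots,Y_m$ such that each $G'-Y_i$ has a homomorphism to $H^*$. We may assume that $G'$ is large. Put $L=\lceil\log|V(G')|\rceil$. By Theorem~\ref{thm:dhk}, $G'$ is $(d,1,CL)$-split. In Proposition~\ref{prop:transfer} we then have $s\le3\delta L$ and $\Gamma(s)\le(h(3\delta)+o(1))L$. Consequently,
\[
 \cc(\overline{G'})\le\bigl(\sigma+\delta+O(d^3h(3\delta))+o(1)\bigr)L.
\]
The implied constant is absolute and $d$ does not depend on $\delta$. Letting $\delta\to0$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:values}]
A fixed surface cannot contain arbitrarily many disjoint nonplanar graphs~\cite{MT}, so in that case $\cH(\cG)$ consists of the connected planar graphs. For outerplanar graphs, treewidth at most $k$, and surfaces, let $q$ be $3$, $k+1$, and $4$, respectively. Then $\cH(\cG)$ contains $K_q$, and all its members are $q$-colorable, by the four color theorem in the last case. Proposition~\ref{prop:sigma} gives $\sigma(\cG)=q/2$. For $K_t$-minor-free graphs, use $K_{t-1}$ and the bound $\chi_f\le2(t-1)$ of Reed and Seymour~\cite{RS}.
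\end{proof}

\section{Classes with subexponential expansion}\label{sec:expansion}

A \emph{depth-$r$ minor} of $G$ is obtained from a subgraph of $G$ by contracting disjoint connected subgraphs of radius at most $r$. Let $\nabla_r(G)$ be the maximum of $|E(H)|/|V(H)|$ over the depth-$r$ minors $H$ of $G$. A class $\cG$ has \emph{subexponential expansion} if there is a function $f\ge1$ with $\log f(r)=o(r)$ such that $\nabla_r(G)\le f(r)$ for all $G\in\cG$ and $r\ge0$. Its members are $\lfloor2f(0)\rfloor$-degenerate.

\subsection{A deletion lemma}

We adapt the separator argument of Plotkin, Rao, and Smith~\cite{PRS}, in the weighted form due to Dvo\v{r}\'ak~\cite{Dvorak}. Dvo\v{r}\'ak's version uses minors of depth $O(\log^2n)$. We cut off much smaller pieces, so that a bounded number of rounds and depth $O(\log n)$ will suffice.

\begin{lemma}\label{lem:delete}
Let $G$ be a graph with vertex set $V$ and positive vertex weights $\rho$. Let $0<\eta\le1$ and $a>1$, and let $r,M\ge1$ and $\ell\ge0$ be integers such that
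\[
 (1+\eta)^r\rho(v)\ge\rho(V)\ \text{ for all }v\in V,\qquad
 M>2a\nabla_{2r}(G),\qquad a^\ell>|V|.
\]
Then there is $X\subseteq V$ with $\rho(X)\le\ell\eta\rho(V)$ such that $G-X$ has a tree-decomposition with bags of size at most $8\ell rM^2$.
\end{lemma}

\begin{proof}
We use induction on $\ell$. The empty graph is trivial, and this includes the case $\ell=0$.

Start with $R=V$ and $X_0=\varnothing$. We remove vertices from $R$ in steps, creating \emph{pieces} and \emph{branch sets}. A branch set is \emph{active} while it has a neighbor in $R$. Since $R$ shrinks, an inactive branch set stays inactive. For $P\subseteq R$, let $\partial P$ be the set of vertices of $R\setminus P$ with a neighbor in $P$. While $R\ne\varnothing$, perform one of two steps.

\emph{Case 1: some nonempty $P\subseteq R$ has $|P|\le|V|/a$ and $\rho(\partial P)\le\eta\rho(P)$.} Make $P$ a piece, add $\partial P$ to $X_0$, and remove $P\cup\partial P$ from $R$.

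\emph{Case 2: there is no such set.} Then every ball of radius $r$ in $G[R]$ has more than $|V|/a$ vertices. Otherwise each of the $r$ increments of its radius would multiply its weight by more than $1+\eta$, and the final weight would exceed $\rho(V)$. So a maximal family of disjoint such balls has fewer than $a$ members, and every vertex of $R$ is within distance $2r$ of one of their centers in $G[R]$. Suppose that $k$ branch sets are active. Then some center is within distance $2r$ of neighbors of at least $k/a$ of them. Take this center and a shortest path in $G[R]$ to one such neighbor for each of these branch sets. Their union is the new branch set, and we remove it from $R$. It has radius at most $2r$ and at most $1+2rk$ vertices.

Let $k_i$ be the number of active branch sets at the start of step $i$. We claim that $k_i<2M$ for all $i$. Suppose that $k_j\ge2M$, and let $i<j$ be the last index with $k_i\le M$. The count rises by at most one in each step. Hence $k_i=M$, and steps $i,\ldots,j-1$ create $p\ge M$ branch sets. Each of them is adjacent to at least $M/a$ earlier branch sets that were active at the start of step $i$ or were created since. This gives a depth-$2r$ minor with $M+p\le2p$ vertices and at least $pM/a$ edges, contrary to $M>2a\nabla_{2r}(G)$.

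Thus every branch set has at most $4rM$ vertices. Let $Q_i$ be the union of the branch sets that are active at the start of step $i$ or created in that step. Then $|Q_i|\le8rM^2$. Let $P_i$ be the piece created in step $i$, with $P_i=\varnothing$ if there is none.

The sets $P_i\cup Q_i$ form a path-decomposition of $G-X_0$. Indeed, each vertex occurs in consecutive bags. Consider an edge $uv$ of $G-X_0$, where $v$ leaves $R$ in step $i$ and $u$ leaves no later. If $u$ also leaves in step $i$, then both lie in the $i$th bag. If $u$ leaves earlier, then it is not in a piece, since $v\notin X_0$. So $u$ lies in a branch set that is active at the start of step $i$, and again both lie in the $i$th bag.

We have $\rho(X_0)\le\eta\rho(V)$ and $|P_i|<a^{\ell-1}$. Apply induction to each nonempty $G[P_i]$, and let $X$ be the union of $X_0$ and the sets so obtained. Then $\rho(X)\le\ell\eta\rho(V)$. The vertices of $P_i$ occur only in the $i$th bag. Replace that bag by $Q_i$, and attach to it the tree-decomposition obtained for $P_i$, with $Q_i$ added to all its bags. This gives the required decomposition of $G-X$.
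\end{proof}

\begin{corollary}\label{cor:split}
Let $\cG$ have subexponential expansion. There is $d$ such that, for every $0<\gamma<1$ and all sufficiently large $n$, every $n$-vertex graph $G\in\cG$ is $(d,\lfloor\gamma L\rfloor,\lfloor n^\gamma\rfloor)$-split.
\end{corollary}

\begin{proof}
Take $d=\lfloor2f(0)\rfloor$, and put
\[
 a=n^{\gamma/3},\quad \ell=\lfloor3/\gamma\rfloor+1,\quad
 \varepsilon=2^{-2/\gamma},\quad \eta=\varepsilon/\ell,\quad r=\lceil2L/\eta\rceil,
\]
and $M=\lfloor2af(2r)\rfloor+1$. Since $r=O(\log n)$, we have $f(2r)=n^{o(1)}$. Hence $8\ell rM^2\le n^\gamma$ for large $n$. Also $(1+\eta)^r\ge2^{\eta r}\ge4^L$.

We choose $X_1,\ldots,X_L$ in turn. Let $\rho_j(v)=\varepsilon^{-i}$, where $i$ is the number of sets among $X_1,\ldots,X_{j-1}$ that contain $v$. We maintain $\rho_j(V)\le2^{j-1}n\le4^L$. As $\rho_j\ge1$, Lemma~\ref{lem:delete} gives a set $X_j$ with $\rho_j(X_j)\le\varepsilon\rho_j(V)$ such that $G-X_j$ has treewidth at most $n^\gamma$. Then
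\[
 \rho_{j+1}(V)\le\rho_j(V)+\rho_j(X_j)/\varepsilon\le2\rho_j(V),
\]
as required. If a vertex lies in $i$ of the $L$ sets, then $\varepsilon^{-i}\le\rho_{L+1}(V)\le4^L$, and so $i\le\gamma L$.
\end{proof}

\subsection{The bounds and their sharpness}

\begin{proof}[Proof of Theorem~\ref{thm:expansion}]
Let $d=\lfloor2f(0)\rfloor$, so that $\chi(G)\le d+1$, and fix $\varepsilon>0$. By Proposition~\ref{prop:sigma} and Theorem~\ref{thm:aa}, there is $b$ such that, for all $q\le d+1$,
\[
 \cc(\overline{2^bK_q})\le(q/2+\varepsilon)b
 \quad\text{and}\quad
 \eq(\overline{2^bK_q})\le(1+\varepsilon)b.
\]
Let $0<\gamma<1/(6b)$, and use Corollary~\ref{cor:split}. Apply Proposition~\ref{prop:transfer} with $H=K_{\chi(G)}$, $m=1$, $Y_1=\varnothing$, and $\delta=0$. For large $n$ we have $s\le3b\gamma L$, and hence
\[
 \Gamma(s)\le\bigl(\gamma+h(3b\gamma)+o(1)\bigr)L.
\]
If $\gamma$ is small enough, the error term in the proposition is at most $\varepsilon L$ for large $n$. Therefore
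\[
 \cc(\overline G)\le(\chi(G)/2+3\varepsilon)L
 \quad\text{and}\quad
 \eq(\overline G)\le(1+3\varepsilon)L
\]
for large $n$. The theorem follows from~\eqref{eq:dim}.
\end{proof}

\begin{proposition}\label{prop:sharp}
For every $a>1$, there are $\varepsilon>0$ and a class of bipartite graphs of maximum degree $3$ with $\nabla_r=O(a^r)$ in which $\cc(\overline G)\ge(1+\varepsilon)\log|V(G)|$ for infinitely many $G$.
\end{proposition}

\begin{proof}
Choose an even $k$ with $2^{1/k}\le a$. Take all graphs obtained from cubic graphs by replacing each edge by a path of length $k$. A subgraph of radius at most $r$ contains $p=O(2^{r/k})$ vertices of degree $3$ in the whole graph, and at most $p+2$ edges leave it. Hence $\nabla_r=O(a^r)$.

For even $m$, there are $m^{m/2-o(m)}$ nonisomorphic cubic graphs on $m$ vertices~\cite{Bol82}. They give nonisomorphic graphs in our class, all of the same order $n\le3km/2$. By~\eqref{eq:rep}, a graph with $\cc(\overline G)\le r$ is determined up to isomorphism by a multiset of $n$ subsets of $[r]$. If all our graphs of order $n$ satisfy $\cc(\overline G)\le r$, then
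\[
 m^{m/2-o(m)}\le\binom{2^r+n}n\le\bigl(e(2^r/n+1)\bigr)^n.
\]
This gives $r\ge(1+1/(3k)-o(1))\log n$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

For forests, we have found the order of the second term but not its coefficient. The lower bound is $1/2$ by~\eqref{eq:matching}. Our upper bound is much larger, and for paths it does not improve the coefficient $5/2$ of~\cite{Ning}. Is
\[
 \cc(\overline F)\le\log n+\tfrac12\log\log n+O(1)
\]
for every $n$-vertex forest $F$?

By~\eqref{eq:dim} and Theorem~\ref{thm:bipartite}, the bipartite graphs in a proper minor-closed class have product dimension at most $\log n+O(\log\log n)$. For nonbipartite graphs, our proof gives only the error term $o(\log n)$, for both parameters. We also do not know whether $\chi$ can be replaced by $\chi_f$ in Theorem~\ref{thm:expansion}.

Finally, Theorem~\ref{thm:minor} and Proposition~\ref{prop:sigma} show that the constant for $K_t$-minor-free graphs differs by at most $1/2$ from half the supremum of their fractional chromatic numbers. So its exact value for large $t$ is tied to the fractional version of Hadwiger's problem.

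\section*{Declaration on the Use of AI}
This paper was written by an AI system and has not been independently refereed.

\begingroup
\small
\begin{thebibliography}{99}

\bibitem{Alon} N. Alon, Covering graphs by the minimum number of equivalence relations, \emph{Combinatorica} 6 (1986), 201--206.

\bibitem{AA} N. Alon and R. Alweiss, On the product dimension of clique factors, \emph{European J. Combin.} 86 (2020), 103097.

\bibitem{BF} J. Beck and T. Fiala, ``Integer-making'' theorems, \emph{Discrete Appl. Math.} 3 (1981), 1--8.

\bibitem{Berger} J. M. Berger, A note on error detection codes for asymmetric channels, \emph{Information and Control} 4 (1961), 68--73.

\bibitem{Bol} B. Bollob\'as, On generalized graphs, \emph{Acta Math. Acad. Sci. Hungar.} 16 (1965), 447--452.

\bibitem{Bol82} B. Bollob\'as, The asymptotic number of unlabelled regular graphs, \emph{J. London Math. Soc.} 26 (1982), 201--206.

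\bibitem{Cavers} M. S. Cavers, \emph{Clique partitions and coverings of graphs}, Master's thesis, University of Waterloo, 2005.

\bibitem{CMRS} L. S. Chandran, R. Mathew, D. Rajendraprasad, and R. Sharma, Product dimension of forests and bounded treewidth graphs, \emph{Electron. J. Combin.} 20(3) (2013), P42.

\bibitem{dCGP} D. de Caen, D. A. Gregory, and N. J. Pullman, Clique coverings of complements of paths and cycles, \emph{Ann. Discrete Math.} 27 (1985), 257--268.

\bibitem{DHK} E. D. Demaine, M. Hajiaghayi, and K. Kawarabayashi, Algorithmic graph minor theory: decomposition, approximation, and coloring, \emph{Proc. FOCS 2005}, 637--646.

\bibitem{DeVos} M. DeVos, G. Ding, B. Oporowski, D. P. Sanders, B. Reed, P. Seymour, and D. Vertigan, Excluding any graph as a minor allows a low tree-width 2-coloring, \emph{J. Combin. Theory Ser. B} 91 (2004), 25--41.

\bibitem{DEGJMM} V. Dujmovi\'c, L. Esperet, C. Gavoille, G. Joret, P. Micek, and P. Morin, Adjacency labelling for planar graphs (and beyond), \emph{J. ACM} 68 (2021), Article 42.

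\bibitem{DGJMMW} V. Dujmovi\'c, C. Gavoille, G. Joret, P. Micek, P. Morin, and D. R. Wood, Adjacency labelling for proper minor-closed graph classes, arXiv:2605.06616.

\bibitem{Dvorak} Z. Dvo\v{r}\'ak, On classes of graphs with strongly sublinear separators, \emph{European J. Combin.} 71 (2018), 1--11.

\bibitem{DN} Z. Dvo\v{r}\'ak and S. Norin, Strongly sublinear separators and polynomial expansion, \emph{SIAM J. Discrete Math.} 30 (2016), 1095--1101.

\bibitem{DS} Z. Dvo\v{r}\'ak and J.-S. Sereni, On fractional fragility rates of graph classes, \emph{Electron. J. Combin.} 27(4) (2020), P4.9.

\bibitem{ER} N. Eaton and V. R\"odl, Graphs of small dimensions, \emph{Combinatorica} 16 (1996), 59--85.

\bibitem{EGP} P. Erd\H{o}s, A. W. Goodman, and L. P\'osa, The representation of a graph by set intersections, \emph{Canad. J. Math.} 18 (1966), 106--112.

\bibitem{GKV93} L. Gargano, J. K\"orner, and U. Vaccaro, Sperner capacities, \emph{Graphs Combin.} 9 (1993), 31--46.

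\bibitem{GKV94} L. Gargano, J. K\"orner, and U. Vaccaro, Capacities: from information theory to extremal set theory, \emph{J. Combin. Theory Ser. A} 68 (1994), 296--316.

\bibitem{GL} C. Gavoille and A. Labourel, Shorter implicit representation for planar graphs and bounded treewidth graphs, \emph{Proc. ESA 2007}, 582--593.

\bibitem{GP} D. A. Gregory and N. J. Pullman, On a clique covering problem of Orlin, \emph{Discrete Math.} 41 (1982), 97--99.

\bibitem{Koh} Y. Kohayakawa, A note on induced cycles in Kneser graphs, \emph{Combinatorica} 11 (1991), 245--251.

\bibitem{LNP} L. Lov\'asz, J. Ne\v{s}et\v{r}il, and A. Pultr, On a product dimension of graphs, \emph{J. Combin. Theory Ser. B} 29 (1980), 47--67.

\bibitem{MT} B. Mohar and C. Thomassen, \emph{Graphs on Surfaces}, Johns Hopkins University Press, 2001.

\bibitem{NO} J. Ne\v{s}et\v{r}il and P. Ossona de Mendez, Tree-depth, subgraph coloring and homomorphism bounds, \emph{European J. Combin.} 27 (2006), 1022--1041.

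\bibitem{Ning} B. Ning, Kohayakawa's conjecture and clique coverings of complements of paths and cycles, arXiv:2608.11132.

\bibitem{PRS} S. Plotkin, S. Rao, and W. D. Smith, Shallow excluded minors and improved graph decompositions, \emph{Proc. SODA 1994}, 462--470.

\bibitem{PP} S. Poljak and A. Pultr, On the dimension of trees, \emph{Discrete Math.} 34 (1981), 165--171.

\bibitem{RS} B. Reed and P. Seymour, Fractional colouring and Hadwiger's conjecture, \emph{J. Combin. Theory Ser. B} 74 (1998), 147--152.

\bibitem{Rotbart} N. Rotbart, Tight B-trees for adjacency labeling, arXiv:2611.11444.

\end{thebibliography}
\endgroup

\end{document}
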